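\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,fullpage,tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newenvironment{proof}{\noindent Proof - }{\ $\Box$ \vskip .1in}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\lam}{\lambda}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title{A short proof of Woodward's theorem on\\
non-K\"ahler multiplicity-free actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Woodward's multiplicity-free Hamiltonian $U(2)$-spaces $H_n$ have an invariant
K\"ahler structure exactly when $n\le 1$. We reprove this starting from one
equation, $z_1w_1+z_2w_2=z_0^{1-n}w_0$. For $n\le1$ the equation presents $H_n$
as a K\"ahler quotient. For $n\ge2$ we cut off its pole. The gradient flow
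associated to the center of $U(2)$ then maps one fixed two-sphere to another
upside down, which cannot happen for a torus-invariant K\"ahler metric.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

In 1995 C. Woodward \cite{W1}, building on an example of S. Tolman \cite{T},
found compact multiplicity-free Hamiltonian spaces with no invariant K\"ahler
structure. By Delzant's theorem \cite{D1} there are no such spaces for a torus.
Throughout this note, a K\"ahler structure is an integrable complex structure
compatible with the given symplectic form, and an action is multiplicity-free if
each non-empty reduced space is a point. Woodward's examples belong to a family
$H_n$, $n\in\Z$, of six-dimensional $U(2)$-spaces whose moment polytopes are
trapezoids. His theorem says that $H_n$ has a $U(2)$-invariant K\"ahler structure
if $n\le1$, and that for $n\ge2$ it has none which is invariant even under the
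diagonal torus $T\subset U(2)$.

The original proof has three parts. The spaces are produced from a flag variety
by symplectic cutting, along a locally defined circle action supplied by the
cross-section theorem. For $n\ge2$ their orbit-type strata are shown to violate
Tolman's extension criterion, which rests on Atiyah's theorem on the closures of
complex torus orbits \cite{A}. For $n<0$ the K\"ahler structures are due to
F. Knop and come from the theory of spherical varieties; that proof is not
included in the 1995 preprint. Later criteria \cite{W2,CPS,GVW} cover many more
spaces, again by way of spherical varieties and the extension criterion. For some
of the symplectic forms on Tolman's manifold, Lindsay and Panov \cite{LP} exclude
non-invariant K\"ahler structures as well, using Mori theory.

Our purpose is to prove the whole theorem (Theorem \ref{main} below) without any
of these tools. We write down all the spaces by a single formula. One elementary
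inequality shows both that they are symplectic and that they are
multiplicity-free, and for $n\le1$ they are visibly K\"ahler. For $n\ge2$, a
K\"ahler structure would give a gradient trajectory along which the function
decreases. We import only symplectic and K\"ahler reduction and basic
Morse--Bott theory. Delzant's uniqueness theorem enters as it does in \cite{W1},
to give the symbol $H_n$ its meaning.

Several ingredients are borrowed. The commuting of gradient flows is the
infinitesimal form of the complex torus action used by Atiyah and Tolman, and a
four-dimensional unstable manifold already appears in Woodward's account of
Tolman's argument. Our change is to work with the center of $U(2)$, whose flow
defines a map between two spheres. For $n=0$ our equation is the classical
incidence equation of the flag variety. For $n=2$ the closest construction we
know is the description of these manifolds as Eschenburg's quotient of $SU(3)$ by
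a two-torus, due to Goertsches, Konstantis and Zoller \cite{GKZ}. The test we use
for a zero set to be symplectic is Donaldson's \cite{Do}.

\section{The examples}\label{examples}

Fix $n\in\Z$ and real numbers $b,c>0$ with $c+nb>0$. We identify
$\mathfrak u(2)^*$ with the Hermitian matrices, and normalize the standard
symplectic form so that the rotation of a complex coordinate $\zeta$ has moment
map $|\zeta|^2$. Write the points of $\C^6$ as $(z_0,z,w_0,w)$, where $z$ is a
column with entries $z_1,z_2$ and $w$ is a row with entries $w_1,w_2$. The groups
$U(2)$ and $K=U(1)^2$ have commuting actions
\[
g\cdot(z_0,z,w_0,w)=(z_0,gz,w_0,wg^{-1}),\qquad
(s,t)\cdot(z_0,z,w_0,w)=(sz_0,sz,tw_0,s^{-n}tw).
\]
The moment map for $U(2)$ is
\[
\Phi=zz^*-w^*w .
\]
Let $L$ be the level set of the moment map for $K$ given by
\begin{equation}\label{level}
|z_0|^2+|z|^2-n|w|^2=c,\qquad |w_0|^2+|w|^2=b .
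\end{equation}
Choose a smooth function $\chi:\R\to[0,1]$ which vanishes near $0$ and equals $1$
on $[c/2,\infty)$, and a small $\epsilon>0$, to be specified in
Section \ref{form}. Put
\[
F=wz-h(z_0)w_0,\qquad
h(z_0)=\begin{cases}
z_0^{1-n}& \text{if } n\le1,\\
\epsilon\,\chi(|z_0|^2)\,z_0^{1-n}& \text{if } n\ge2 .
\end{cases}
\]
The function $F$ is smooth and $U(2)$-invariant, and $(s,t)\in K$ multiplies it
by $s^{1-n}t$. Our space is
\[
M=\bigl(L\cap F^{-1}(0)\bigr)/K .
\]
We check in Section \ref{form} that $M$ is a compact six-dimensional Hamiltonian
$U(2)$-space with moment map $\Phi$. For the rest of this section we take that
for granted, and we assume that $n\ge2$.

\subsection{Fixed point computations}

The center $Z\subset U(2)$ has moment map
\begin{equation}\label{f}
f=\Phi_{11}+\Phi_{22}=|z|^2-|w|^2=c-|z_0|^2+(n-1)|w|^2 .
\end{equation}
Like the moment map of any circle action, $f$ is a Morse--Bott function whose
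critical points are the fixed points \cite{A}.

\begin{lemma}\label{crit}
The critical set of $f$ consists of the three two-spheres
\[
S_-=\{z=0,\ w_0=0\},\qquad S=\{z_0=0,\ w=0\},\qquad S_+=\{z_0=w_0=0\},
\]
on which $f$ takes the values $-b<c<c+(n-1)b$. The index of $S$ is two.
\end{lemma}

\begin{proof}
Let $u\in Z$ have infinite order. It fixes a point of $M$ if and only if
\[
(z_0,uz,w_0,u^{-1}w)=(sz_0,sz,tw_0,s^{-n}tw)
\]
for some $(s,t)\in K$. Then exactly one of $z_0,z$ vanishes, and $s$ is $u$ or
$1$. In both cases $s^{-n}\ne u^{-1}$, so one of $w_0,w$ vanishes too. The
combination $z=w=0$ does not occur, since it gives $|z_0|^2=c$, $|w_0|^2=b$ and
$F\ne0$. The other three combinations are fixed, and they are projective lines,
parametrized by $[w]$, $[z]$ and $[z]$ respectively.

Near $S$ we have $h(z_0)=0$, and the equation becomes $wz=0$. Thus $z_0$ and the
one remaining component of $w$ are normal coordinates to $S$, and (\ref{f}) shows
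that the index is two.
\end{proof}

The function $\Phi_{11}$ restricts on $S$ to the height function $|z_1|^2$. Its
only critical points are the minimum $p_1$, where $z_1=0$, and the maximum $p_2$,
where $z_2=0$. Note that $\Phi_{jj}(p_j)=0$.

\begin{center}
\begin{tikzpicture}[scale=1.05]
\begin{scope}
\draw[dashed] (-1.2,-1.2)--(2,2);
\filldraw[fill=gray!20] (0,0)--(1,0)--(3,-1)--(0,-1)--cycle;
\node[above left] at (0,0) {\small $(0,0)$};
\node[above right] at (0.8,0) {\small $(c,0)$};
\node[below] at (0,-1) {\small $(0,-b)$};
\node[below] at (3,-1) {\small $(c+nb,-b)$};
\end{scope}
\begin{scope}[xshift=7.3cm]
\draw[gray] (0,-1)--(3,-1)--(1,0);
\draw[gray] (-1,0)--(-1,3)--(0,1);
\draw[very thick] (-1,0)--(0,-1);
\draw[very thick] (0,1)--(1,0);
\draw[very thick] (-1,3)--(3,-1);
\draw[->] (0,1)--(0,-0.87);
\draw[->] (1,0)--(-0.87,0);
\foreach \x/\y in {-1/0,0/-1,0/1,1/0,-1/3,3/-1} \fill (\x,\y) circle (1.8pt);
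\node[above right] at (-0.05,0.95) {\small $p_1$};
\node[above right] at (0.95,-0.05) {\small $p_2$};
\node[below] at (0,-1) {\small $\sigma(p_1)$};
\node[left] at (-1,0) {\small $\sigma(p_2)$};
\node at (-0.78,-0.72) {\small $S_-$};
\node at (0.7,0.68) {\small $S$};
\node at (1.3,1.25) {\small $S_+$};
\end{scope}
\end{tikzpicture}

\small Figure 1: The moment polytope, and the images of the three spheres under
$(\Phi_{11},\Phi_{22})$, for $n=2$.
\end{center}

The arrows on the right of Figure 1 represent gradient trajectories of $f$,
followed downward. They cross, and this crossing is the obstruction.

\subsection{Non-existence of commuting gradient flows}

We use the stable manifold theorem in its usual Morse--Bott form (see
\cite[Section 3 and Appendix]{AB}).

\begin{thm}\label{stable}
Let $f$ be a Morse--Bott function on a compact Riemannian manifold. Every
trajectory of $\nabla f$ converges in both directions to critical points. The
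points whose forward limit lies in a critical component $C$ of index $i$ form a
submanifold, and the limit map makes it a smooth fiber bundle over $C$ with fiber
$\R^i$. The same holds for backward limits, with $i$ the index of $C$ for $-f$.
\end{thm}

\begin{propn}\label{commute}
For $n\ge2$, there is no $T$-invariant Riemannian metric on $M$ for which the
gradient flows of $f$ and $\Phi_{11}$ commute.
\end{propn}

\begin{proof}
Fix a $T$-invariant metric. We first define a map $\sigma:S\to S_-$. For
$p\in S$, let $W_p\cong\R^2$ be the set of points which flow up to $p$ under
$\nabla f$. It is invariant under the flow and under $Z$. On the connected
surface $W_p\setminus\{p\}$, the gradient of $f$ and the generator of $Z$ are
non-zero and orthogonal. So the orbits of $\R\times Z$ are open in this surface,
and there is only one. Since $f<c$ on it, its points flow down to $S_-$. Since
$Z$ fixes $S_-$, they all have the same backward limit, which we call
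$\sigma(p)$. The map $\sigma$ is continuous: locally it is a section of the
bundle $\bigcup_p W_p\to S$ which avoids $S$, followed by the backward limit map.

Next we locate $\sigma(p_j)$. Let $N_j$ be the component through $p_j$ of the
fixed point set of the circle generated by $\Phi_{jj}$. It is a compact
$Z$-invariant symplectic submanifold on which $\Phi_{jj}$ is constant, hence
zero. By invariance of the metric, $\nabla f$ is tangent to $N_j$. Now $N_j$
contains the points with $z_j=0$, $w=0$ and $z_0$ small, where $f=c-|z_0|^2$.
So $p_j$ has positive index for $f|_{N_j}$, and by Theorem \ref{stable} some
non-constant trajectory in $N_j$ flows up to $p_j$. Therefore
$\sigma(p_j)\in N_j$, and $\Phi_{jj}(\sigma(p_j))=0$. As
$\Phi_{11}+\Phi_{22}=-b$ on $S_-$, we obtain
\begin{equation}\label{poles}
\Phi_{11}(\sigma(p_1))=0,\qquad \Phi_{11}(\sigma(p_2))=-b .
\end{equation}

Suppose now that the gradient flow $\psi_\tau$ of $\Phi_{11}$ commutes with that
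of $f$. Then $\psi_\tau$ preserves $S$ and $S_-$, and takes trajectories of
$\nabla f$ to trajectories of $\nabla f$. Hence
$\sigma\circ\psi_\tau=\psi_\tau\circ\sigma$. On $S$ it is the gradient flow of
the height function, so for $q\in S\setminus\{p_1,p_2\}$ the curve $\psi_\tau(q)$
runs from $p_1$ to $p_2$. Its image $\psi_\tau(\sigma(q))$ is a trajectory of
$\nabla\Phi_{11}$ running from $\sigma(p_1)$ to $\sigma(p_2)$. But $\Phi_{11}$
cannot decrease along such a trajectory, and this contradicts (\ref{poles}).
\end{proof}

\begin{cor}\label{nonK}
For $n\ge2$, the space $M$ has no $T$-invariant K\"ahler structure.
\end{cor}

\begin{proof}
Let $J$ be one, and let $X,Y$ be the Hamiltonian vector fields of $f$ and
$\Phi_{11}$. They commute and preserve $J$, so $[X,Y]=[X,JY]=[JX,Y]=0$. The
vanishing of the Nijenhuis tensor then reads $[JX,JY]=0$. Up to sign, $JX$ and
$JY$ are the gradients of $f$ and $\Phi_{11}$ for the K\"ahler metric, so this
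contradicts Proposition \ref{commute}.
\end{proof}

\section{Construction by symplectic reduction}

In this section $n$ is arbitrary. We show that $M$ is symplectic and
multiplicity-free, and compute its moment polytope. All three come from the
positivity of one function.

\subsection{The symplectic form}\label{form}

Write $|h(z_0)|^2=k(|z_0|^2)$. Thus $k(r)=r^{1-n}$ for $n\le1$, and
$k(r)=\epsilon^2\chi(r)^2r^{1-n}$ for $n\ge2$. In particular $k(0)=0$ unless
$n=1$. When $n\ge2$, we fix $\epsilon$ so small that $(n-1)\,b\,k'\le c/2$ on
$[0,c/2]$.

\begin{lemma}\label{D}
The function
\[
D=|z|^2+|w|^2+k(|z_0|^2)-(n-1)\,|w_0|^2\,k'(|z_0|^2)
\]
is positive on $L$.
\end{lemma}

\begin{proof}
On $L$ we have $|z_0|^2+|z|^2\ge\min(c,c+nb)>0$. If $n\le1$ then $k'\ge0$, so
$D\ge|z|^2+|z_0|^{2(1-n)}>0$. Let $n\ge2$. Where $|z_0|^2\ge c/2$ we have
$k>0>k'$. Elsewhere $|z|^2>c/2$ by (\ref{level}), while
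$(n-1)|w_0|^2k'\le c/2$.
\end{proof}

We recall the reduction theorem (for the K\"ahler part see
\cite[Section 3]{HKLR}). If a torus $K$ has a Hamiltonian action on $V$ which is
free on a level set of the moment map, then the quotient of that level set is a
symplectic manifold of dimension $\dim V-2\dim K$. A commuting Hamiltonian action
descends to the quotient, and so does a K\"ahler structure invariant under both
actions.

\begin{propn}\label{symp}
$M$ is a compact six-dimensional Hamiltonian $U(2)$-space with moment map $\Phi$.
If $n\le1$, it has a $U(2)$-invariant K\"ahler structure.
\end{propn}

\begin{proof}
Up to a non-zero constant, the Poisson bracket of $\operatorname{Re}F$ and
$\operatorname{Im}F$ is the sum of $|F_\zeta|^2-|F_{\bar\zeta}|^2$ over the six
coordinates $\zeta$. The entries of $z$ and $w$ contribute $|w|^2+|z|^2$, and
$w_0$ contributes $k$. The coordinate $z_0$ contributes $|w_0|^2$ times the real
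Jacobian of $h$. This Jacobian is $(1-n)k'$, because $h$ multiplies arguments by
$1-n$ and acts on squared moduli by $k$. The sum is therefore $D$.

It follows that $V=\{F=0,\ D>0\}$ is a $K\times U(2)$-invariant symplectic
submanifold of $\C^6$ of real dimension ten. By Lemma \ref{D}, the set $V\cap L$
is all of the compact set $F^{-1}(0)\cap L$. The action of $K$ on $L$ is free,
since neither $(z_0,z)$ nor $(w_0,w)$ vanishes there. So $M$ is the reduction of
$V$ by $K$. For $n\le1$ the function $F$ is a polynomial, so $V$ is a complex
submanifold and the reduction is K\"ahler.
\end{proof}

\subsection{The moment polytope}

Let $\lam=(\lam_1,\lam_2)$ denote the eigenvalues of $\Phi$, in decreasing order.
Let $\Delta$ be the trapezoid on the left of Figure 1:
\[
\Delta=\{\,\lam_1\ge0\ge\lam_2\ge-b,\quad \lam_1+n\lam_2\le c\,\}.
\]

\begin{propn}\label{poly}
The map $\lam$ induces a homeomorphism $M/U(2)\to\Delta$. Hence $M$ is connected
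and multiplicity-free, with moment polytope $\Delta$. Its principal isotropy
group is trivial.
\end{propn}

\begin{proof}
We have $\Tr\Phi=|z|^2-|w|^2$ and $\det\Phi=|wz|^2-|z|^2|w|^2\le0$, so the
eigenvalues always satisfy $\lam_1\ge0\ge\lam_2$. Fix such a pair, and consider a
point of $M$ with these eigenvalues. Since $\Phi\le zz^*$, the number
$\delta=|z|^2-\lam_1$ is non-negative. The trace and (\ref{level}) give
\begin{equation}\label{norms}
\begin{aligned}
|z|^2&=\delta+\lam_1, &\qquad |z_0|^2&=A(\delta):=c-\lam_1-n\lam_2+(n-1)\delta,\\
|w|^2&=\delta-\lam_2, & |w_0|^2&=B(\delta):=b+\lam_2-\delta,
\end{aligned}
\end{equation}
and the determinant gives $|wz|^2=\delta(\delta+\lam_1-\lam_2)$. Since $F=0$, it
follows that $\delta$ is a zero of
\[
G(\delta)=\delta(\delta+\lam_1-\lam_2)-k(A(\delta))\,B(\delta)
\]
in the compact interval $I=\{\delta\ge0,\ A\ge0,\ B\ge0\}$.

Conversely, each zero of $G$ in $I$ comes from exactly one $U(2)$-orbit with
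eigenvalues $\lam$. Indeed, $K$ lets us take $z_0=\sqrt A$ and $w_0=\sqrt B$.
Then (\ref{norms}) and $wz=h(z_0)w_0$ prescribe the Gram matrix of the vectors
$z,w^*\in\C^2$. Its diagonal entries and its determinant $-\lam_1\lam_2$ are
non-negative. So the two vectors exist and are unique up to $U(2)$, and $\Phi$
has the required trace and determinant.

It remains to count the zeros. We may assume that $I$ is not empty. On $I$,
\[
G'=2\delta+\lam_1-\lam_2+k(A)-(n-1)B\,k'(A),
\]
which is the value of $D$ at any point of $L$ with the norms (\ref{norms}). So
$G$ is strictly increasing. At the right end of $I$, either $B=0$, or $n\le0$ and
$A=0$. In both cases $k(A)B=0$, so $G\ge0$ there. Now $\lam\in\Delta$ if and only
if $0\in I$. In that case $G(0)\le0$, and $G$ has exactly one zero. Otherwise the
left end of $I$ is a positive number at which $A=0$, and $n\ge2$. There $G>0$, so
$G$ has no zero. Thus $M/U(2)\to\Delta$ is a continuous bijection of compact
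Hausdorff spaces, hence a homeomorphism.

Finally, over $\lam=0$ we have $G(0)=-k(c)\,b<0$. So $\delta>0$ and $k(A)B>0$,
which forces $z_0w_0\ne0$ (if $n=1$, then $A=c$). By continuity $z_0w_0\neq0$
over nearby interior points of $\Delta$. At these points an element of the
isotropy group must fix the vectors $z$ and $w^*$, which form a basis because
$\det\Phi\ne0$. So these orbits are free.
\end{proof}

\section{Which generalized Hirzebruch spaces are K\"ahler?}

As $b$ and $c$ vary, $\Delta$ runs through all the trapezoids of
\cite[Section 4]{W1} with slope $-1/n$, up to a translation along the Weyl wall.
Such a translation only adds a constant to the moment map. Woodward's generalized
Hirzebruch space $H_n$ is the compact connected multiplicity-free $U(2)$-space
with this moment polytope and trivial principal isotropy group. The definition
relies on the theorem that these two data determine such a space up to
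equivariant symplectomorphism (Delzant \cite{D2}; see also
\cite[Theorem 10.2]{K}). By Proposition \ref{poly}, therefore, $M$ is $H_n$.

Two further properties noted in \cite{W1} can be read from the model, although
the theorem does not need them. First, $\Phi$ is transversal to the Cartan
subalgebra. This is automatic where $\Phi$ is not scalar. Where it is scalar it
vanishes, and there the isotropy group fixes $z\neq0$ and so meets $SU(2)$
trivially, which gives transversality.

Second, for $n=2$ we recover the configuration of Tolman's example. Let
$P,Q\subset\{0,1,2\}$ index the non-zero coordinates $z_i$ and $w_j$ of a point.
The point is fixed by $\operatorname{diag}(u_1,u_2)$ exactly when $(1,u_1,u_2)$
has a constant value $s$ on $P$ and $(s^2,u_1,u_2)$ is constant on $Q$. The cases
allowed by $F=0$ give six $T$-fixed points $m_{ij}$, with $P=\{i\}$, $Q=\{j\}$
and $i\ne j$. The other points with non-trivial isotropy in $T$ lie on nine
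spheres, which join $m_{ij}$ to $m_{lj}$, $m_{il}$ and $m_{ji}$, where $l$ is the
third index. Their images are the nine segments on the right of Figure 1.

Combining Propositions \ref{symp} and \ref{poly} with Corollary \ref{nonK}, we
have proved

\begin{thm}[Woodward; Knop for $n<0$]\label{main}
For every $n\in\Z$ and all $b,c>0$ with $c+nb>0$, the multiplicity-free
Hamiltonian $U(2)$-space $H_n$ with moment polytope $\Delta$ exists. It admits a
$U(2)$-invariant compatible K\"ahler structure when $n\le1$. When $n\ge2$, no
compatible K\"ahler structure on it is invariant under $T$.
\end{thm}

\begin{thebibliography}{HKLR}
\small

\bibitem[A]{A} M. F. Atiyah, Convexity and commuting Hamiltonians,
\emph{Bull. London Math. Soc.} 14 (1982), 1--15.

\bibitem[AB]{AB} D. M. Austin and P. J. Braam, Morse--Bott theory and equivariant
cohomology, in \emph{The Floer Memorial Volume}, Progr. Math. 133, Birkh\"auser,
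1995, 123--183.

\bibitem[CPS]{CPS} S. Cupit-Foutou, G. Pezzini and B. Van Steirteghem, Momentum
polytopes of projective spherical varieties and related K\"ahler geometry,
arXiv:1809.08171.

\bibitem[D1]{D1} T. Delzant, Hamiltoniens p\'eriodiques et images convexes de
l'application moment, \emph{Bull. Soc. Math. France} 116 (1988), 315--339.

\bibitem[D2]{D2} T. Delzant, Classification des actions hamiltoniennes
compl\`etement int\'egrables de rang deux, \emph{Ann. Global Anal. Geom.} 8
(1990), 87--112.

\bibitem[Do]{Do} S. K. Donaldson, Symplectic submanifolds and almost-complex
geometry, \emph{J. Differential Geom.} 44 (1996), 666--705.

\bibitem[GKZ]{GKZ} O. Goertsches, P. Konstantis and L. Zoller, GKM theory and
Hamiltonian non-K\"ahler actions in dimension 6, arXiv:1903.11684.

\bibitem[GVW]{GVW} O. Goertsches, B. Van Steirteghem and N. Wardenski,
Multiplicity free $U(2)$-actions and triangles, arXiv:2208.02099.

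\bibitem[HKLR]{HKLR} N. J. Hitchin, A. Karlhede, U. Lindstr\"om and M. Ro\v cek,
Hyperk\"ahler metrics and supersymmetry, \emph{Comm. Math. Phys.} 108 (1987),
535--589.

\bibitem[K]{K} F. Knop, Automorphisms of multiplicity free Hamiltonian manifolds,
\emph{J. Amer. Math. Soc.} 24 (2011), 567--601.

\bibitem[LP]{LP} N. Lindsay and D. Panov, Symplectic and K\"ahler structures on
$\C P^1$-bundles over $\C P^2$, arXiv:1912.02785.

\bibitem[T]{T} S. Tolman, Examples of non-K\"ahler Hamiltonian torus actions,
\emph{Invent. Math.} 131 (1998), 299--310.

\bibitem[W1]{W1} C. Woodward, Multiplicity-free Hamiltonian actions need not be
K\"ahler, \emph{Invent. Math.} 131 (1998), 311--319. We refer to the 1995
preprint, arXiv:dg-ga/9506009.

\bibitem[W2]{W2} C. Woodward, Spherical varieties and existence of invariant
K\"ahler structures, \emph{Duke Math. J.} 93 (1998), 345--377.

\end{thebibliography}

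\end{document}
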